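\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\gap}{\par\vspace{0.2cm}}

\begin{document}
\begin{center}
{\bf Flat deformations of factorial symplectic singularities}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.4cm}

\begin{abstract}
Namikawa proved that flat deformations of a projective symplectic variety with
$\Q$-factorial terminal singularities are locally trivial, and asked whether his results
extend to convex, in particular affine, symplectic varieties. The answer is known to be
positive for Poisson deformations. We show that it is negative for flat deformations, even
for isolated factorial singularities with trivial local fundamental group. We determine the
semiuniversal deformation of the 4-dimensional singularities $Y(d)$, $d\ge 5$, of Bellamy,
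Bonnaf\'e, Fu, Juteau, Levy and Sommers. Its base is smooth of dimension
$\lfloor (d-2)^2/4\rfloor$. For odd $d$ the variety $Y(d)$ is factorial, and the general
fibre has a singular point which is not symplectic. We also give a locally factorial terminal
affine symplectic variety which is smoothable but has no crepant resolution.
\end{abstract}

\begin{center}
{\bf Introduction}
\end{center}

Let $X$ be a symplectic variety in the sense of Beauville [Be], with $\Q$-factorial terminal
singularities. When $X$ is projective, Namikawa [Na 3] proved that every flat deformation of
$X$ is locally trivial. In particular $X$ cannot be smoothed unless it is smooth. He also
proved that small deformations of $X$ remain symplectic [Na 1]. These proofs use the global
Hodge theory of $X$. In [Na 3, Remark 2 (2)] he asked whether the results of that paper hold
for {\em convex} symplectic varieties, that is, for those which are projective and birational
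over an affine one.

As he pointed out there, non-isolated singularities make the ordinary deformation theory
infinite dimensional, and this led him to Poisson deformations. For these he obtained positive
answers: local triviality when $X^{an}$ is $\Q$-factorial and terminal [Na 4, Theorem 17], and,
for conical $X$, the equivalence of Poisson smoothability with the existence of a projective
crepant resolution [Na 5]. As far as we know, the question for flat deformations has remained
open, even in the following finite dimensional case.
\gap
{\bf Question}. {\em Is every isolated $\Q$-factorial symplectic singularity of dimension at
least $4$ rigid?}
\gap
The answer is yes for quotient singularities, by Schlessinger [Sch]. The closure of the minimal
nilpotent orbit of $sl_n$ is not rigid, but for $n\ge3$ it is not $\Q$-factorial.

We show that the answer is no. Bellamy, Bonnaf\'e, Fu, Juteau, Levy and Sommers [BBFJLS]
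constructed 4-dimensional isolated symplectic singularities $Y(d)$, $d\ge4$, with trivial local
fundamental group. They carry an action of $SL_2\times\C^*$, and the symplectic form has
weight $2$. For odd $d$ they are factorial (Proposition (1.3)). Let $S^n$ be the irreducible
$SL_2$-module of dimension $n+1$. Our first theorem describes all their deformations.
\gap
{\bf Theorem (3.1)}. {\em Let $d\ge5$. Then
$$T^1_{Y(d)}\cong\bigoplus_{0\le n\le d-4,\ n\equiv d\ (2)}S^n,$$
where $S^n$ has weight $n-2$. The semiuniversal deformation of $Y(d)$ has a smooth base of
dimension $\lfloor (d-2)^2/4\rfloor$. Each fibre has a point of embedding dimension $d+4$, so
$Y(d)$ is not smoothable.}
\gap
We give equations for this family. Its fibres $Y_f$ are indexed by polynomials $f=\sum f_n$ in
two variables, with $f_n$ homogeneous of degree $n$. For odd $d$ the symplectic form does not
extend along any nontrivial first order deformation (Proposition (3.4)). In fact the general
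nearby singularity carries no symplectic form at all.
\gap
{\bf Theorem (4.1)}. {\em Let $d\ge5$ be odd and let $f_1\ne0$. Then $(Y_f,0)$ is not a
symplectic singularity.}
\gap
So being symplectic is not an open condition in flat families of isolated terminal
singularities.
\gap
{\bf Example}. $Y(5)$ is the transverse singularity of the closure of the nilpotent orbit
$A_4+A_3$ of $E_8$ along the orbit $A_4+A_2+A_1$ (see [BBFJLS]). It is factorial, and its
semiuniversal deformation has two parameters.
\gap
The statement on smoothings also fails for affine varieties. Here the example is elementary,
but its singularities are not isolated and it is not conical.
\gap
{\bf Proposition (5.1)}. {\em There is a singular, locally factorial, terminal affine
symplectic variety of dimension $6$ which has a flat smoothing. It has no crepant resolution.}
\gap
The method is as follows. The variety $Y(d)$ maps to the space $\C^3$ of binary quadrics, and
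the fibres over $\C^3-\{0\}$ are affine conics $x^2=\Delta y^2+\mathrm{const}$, where $\Delta$
is the discriminant. In Section 2 we deform them by a term linear in $y$. The resulting
equation has the shape of Dancer's deformation [Da] of the double cover of the Atiyah--Hitchin
surface, but the coefficient is now a function on the double cover of the cone $\Delta=0$. In
Section 3 we read off $T^1$ from the critical scheme of $\Delta$ on $Y(d)$. Section 4 excludes
symplectic forms by two successive degenerations. Section 5 contains the smoothing, and
Section 6 lists what remains open.

\vspace{0.3cm}
{\bf 1. The singularities $Y(d)$}
\gap
(1.1) Fix $d\ge5$. Put $A:=\C[a,e,c]$, $q:=(a,e,c)$ and $\Delta:=e^2-4ac$. Every $q$ is a
product of two vectors $\ell_i=(u_i,v_i)$, in the sense that
$$a=u_1u_2,\qquad e=u_1v_2+u_2v_1,\qquad c=v_1v_2.$$
Then $\Delta=\delta^2$ with $\delta:=u_1v_2-u_2v_1$. For $\ell=(u,v)$ put
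$\nu(\ell):=(u^{d-j}v^j)_{0\le j\le d}$. For $z=(z_0,\dots,z_d)$ put
$$L_i(z):=az_{i+1}-ez_i+cz_{i-1},\qquad H_{jk}(z):=z_jz_k-z_{j-1}z_{k+1},$$
where $1\le i\le d-1$ and $1\le j\le k\le d-1$. The $H_{jk}$ generate the ideal of the cone
$\nu(\C^2)$ over the rational normal curve.

Define $b:=(\nu(\ell_1)-\nu(\ell_2))/\delta$, $R:=\C[a,e,c,b_0,\dots,b_d]$ and
$Y=Y(d):=\mathrm{Spec}\,R$. This is an affine chart of the blow-up of a dihedral quotient of
$\C^4$ along its singular locus. We use the following results of [BBFJLS].

(i) $Y$ is normal of dimension $4$, and $U:=Y-\{0\}$ is smooth. The ideal of $Y$ is generated
by the $L_i(b)$ and the $H_{jk}(b)-\psi_{jk}$. Here $\psi_{jk}\in A$ is homogeneous of degree
$d-2$, and $\psi_{jj}=a^{d-j-1}c^{j-1}$.

(ii) $Y$ is a symplectic variety. The form $\omega$ on $U$ is induced by
$\dd u_1\wedge\dd v_2+\dd u_2\wedge\dd v_1$.

(iii) The simultaneous action of $SL_2\times\C^*$ on $\ell_1,\ell_2$ induces an action on $Y$.
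The $\C^*$-weights of $q$, $b$ and $\omega$ are $2$, $d-2$ and $2$.

By (ii), $Y$ has rational Gorenstein singularities [Be], and it is terminal [Na 2]. In
particular $H^1(U,O_U)=0$. Let $F\subset Y$ be the subset $q=0$. It is the 2-dimensional cone
$\nu(\C^2)$, and $F-\{0\}$ is one $SL_2$-orbit.

We record two formulas. If $\Delta\ne0$, the $d-1$ equations $L_i(z)=0$ are independent, and
their solutions are the vectors $z=\alpha\nu(\ell_1)+\beta\nu(\ell_2)$. Since $H_{jk}$ vanishes
on $\nu(\ell_1)$ and $\nu(\ell_2)$, comparison with $z=b$ gives
\begin{equation}\label{secant}
H_{jk}(\alpha\nu(\ell_1)+\beta\nu(\ell_2))=-\alpha\beta\Delta\psi_{jk}.
\end{equation}
The $\psi_{jk}$ have no common zero with $\Delta\neq0$, because $\nu(\ell_1)-\nu(\ell_2)$ is
then not in $\nu(\C^2)$. The second formula is the polynomial identity
\begin{equation}\label{square}
(2az_1-ez_0)^2=\Delta z_0^2+4a^2H_{11}(z)+4az_0L_1(z).
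\end{equation}
\gap
{\bf Lemma (1.2)}. {\em Put $x:=2ab_1-eb_0$ and $s:=b_1/b_0$.

(i) The open set $\{a\ne0\}$ of $Y$ is the hypersurface $x^2=\Delta b_0^2+4a^d$ in the
coordinates $a^{\pm1},e,\Delta,b_0,x$.

(ii) The open set $U_0:=\{b_0\ne0\}$ is $\mathrm{Spec}\,\C[b_0^{\pm1},s,a,x]$. On it}
$$e=2as-\frac{x}{b_0},\qquad c=as^2-\frac{xs}{b_0}+\frac{a^{d-1}}{b_0^2},\qquad
\Delta=\frac{x^2-4a^d}{b_0^2}.$$

{\em Proof}. The equation follows from (\ref{square}). When $a$ is inverted, we recover $c$
from $\Delta$, $b_1$ from $x$, and the other $b_j$ from the $L_i$. The hypersurface is
irreducible of dimension $4$, so (i) follows. When $b_0$ is inverted, we recover in turn $e$
from $x$, $b_2$ from $H_{11}$, $c$ from $L_1$, and $b_{k+1}$ from $H_{1k}$. This gives the
formulas, and the four generators are independent because $\dim Y=4$. Q.E.D.
\gap
{\bf Proposition (1.3)}. {\em If $d$ is odd, then $R$ is a unique factorisation domain.}
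\gap
{\em Proof}. On $\{a\ne0\}$ the divisor of $b_0$ is $x^2=4a^d$, which is reduced and
irreducible. If $a=b_0=0$, the equations $H_{jj}(b)=\psi_{jj}$ give $b_1=\dots=b_{d-2}=0$ and
$b_{d-1}^2=c^{d-2}$, while $L_{d-1}$ gives $eb_{d-1}=0$. This locus has dimension $2$, so it
contains no divisor. As $R$ is normal, $b_0$ is a prime element. The ring $R[1/b_0]$ is
factorial by Lemma (1.2), and Nagata's criterion applies. Q.E.D.

\vspace{0.3cm}
{\bf 2. A flat family}
\gap
Let $B$ be the vector space of polynomials $f(u,v)=\sum f_n$, where $f_n$ is homogeneous of
degree $n$, $0\le n\le d-4$ and $n\equiv d$ mod $2$. Then $\dim B=\lfloor (d-2)^2/4\rfloor$.
Note that $n+d\ge6$ for all these $n$.

The substitution $q=(u^2,2uv,v^2)$ identifies $A/(\Delta)$ with the ring of even polynomials
in $u,v$. Fix a linear section $h\mapsto[h]\in A$ which sends degree $2m$ to degree $m$. For
$f\in B$ put
$$E:=([fu^{d-j}v^j])_{0\le j\le d},\qquad g:=[f^2/4],\qquad z:=E+\Delta b.$$
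In this section $b_0,\dots,b_d$ and $\tau$ are indeterminates. We want to impose on $z$ the
conditions $z=\alpha\nu(\ell_1)+\beta\nu(\ell_2)$ and $\alpha\beta=g-\tau\Delta$. The next
lemma shows that the corresponding equations can be divided by the right powers of $\Delta$.
\gap
{\bf Lemma (2.1)}. {\em There are polynomials
$$\Lambda_i=L_i(b)+\lambda_i,\qquad \Phi_{jk}=H_{jk}(b)+M_{jk}(b)+r_{jk}-\tau\psi_{jk},$$
where $\lambda_i,r_{jk}\in A$ and $M_{jk}$ is a linear form with coefficients in $A$, such that
$$\Delta\Lambda_i=L_i(z),\qquad
\Delta^2\Phi_{jk}\equiv H_{jk}(z)+\Delta(g-\tau\Delta)\psi_{jk}
\quad\mathrm{mod}\ (\Lambda_1,\dots,\Lambda_{d-1}).$$
The terms $\lambda_i$ and $M_{jk}$ are linear in $f$, and the contributions of $f_n$ to them
have degrees $(n+d-2)/2$ and $(n+d-4)/2$ in $q$. The term $r_{jk}$ is quadratic in $f$, and the
contribution of a pair $f_n,f_{n'}$ has degree $(n+n')/2+d-4$.}
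\gap
{\em Proof}. On the cone $\Delta=0$ we have $E=f\cdot\nu(u,v)$. So $L_i(E)$ and $H_{jk}(E)$ are
divisible by $\Delta$. Put $\lambda_i:=L_i(E)/\Delta$.

Fix $j\le k$ and drop these indices. We have $H(z)=H(E)+\Delta H'(E,b)+\Delta^2H(b)$, where
$$H'(E,b):=E_jb_k+E_kb_j-E_{j-1}b_{k+1}-E_{k+1}b_{j-1}.$$
On the cone $L_i(b)=u^2b_{i+1}-2uvb_i+v^2b_{i-1}$, and a telescoping sum gives
$$H'(\nu(u,v),b)=-\sum_{i=j}^k u^{d-1-j-k+i}v^{j+k-1-i}L_i(b).$$
Put $m_i:=[fu^{d-1-j-k+i}v^{j+k-1-i}]$ for $j\le i\le k$. It follows that
$H'(E,b)=\Delta M(b)-\sum m_iL_i(b)$ for a linear form $M$ over $A$. Hence
\begin{equation}\label{divide}
H(z)+\Delta(g-\tau\Delta)\psi=\Delta^2\bigl(H(b)+M(b)-\tau\psi\bigr)
-\Delta\sum m_i\Lambda_i+\Delta P,
\end{equation}
where $P:=H(E)/\Delta+\sum m_i\lambda_i+g\psi\in A$.

It remains to prove that $\Delta$ divides $P$; we then put $r:=P/\Delta$. We may assume
$f\ne0$. Take a point of the cone at which $a$ and $g$ do not vanish, and work in a small
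analytic neighbourhood of it in $\C^3$. Factor $q$ by the vectors $\ell_i=(u,v_i)$ with
$u=\sqrt a$. The vector $\nu(\ell_1)+\nu(\ell_2)$ is symmetric in $v_1,v_2$, so it is
holomorphic in $q$. Choose the branch of $\sqrt g$ which equals $f/2$ on the cone, and put
$$z:=\sqrt g\,\bigl(\nu(\ell_1)+\nu(\ell_2)\bigr).$$
Then $z=E$ on the cone, so $b:=(z-E)/\Delta$ is holomorphic. Substitute this $b$ and $\tau=0$
in (\ref{divide}). The $\Lambda_i$ vanish, and the left hand side vanishes by (\ref{secant}).
Thus $P=-\Delta(H(b)+M(b))$ vanishes on an open subset of the cone, as required. The degrees
are read off from the construction. Q.E.D.
\gap
Let $Y_{f,\tau}\subset\C^{d+4}$ be the scheme defined by all the $\Lambda_i$ and $\Phi_{jk}$,
and put $Y_f:=Y_{f,1}$. Then $Y_0=Y$. The subfamily $f=0$, with $\tau$ as a coordinate, is the
apolar variety $V_d$ of Brown and Reid [B-R].
\gap
{\bf Proposition (2.2)}. {\em The schemes $Y_{f,\tau}$ form a flat family over $B\times\C$.
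The total space and the fibres are integral. Each fibre has dimension $4$, and has embedding
dimension $d+4$ at the origin.}
\gap
{\em Proof}. Put $G:=A[b]/(L_i(b),H_{jk}(b))$. The substitution $b=\nu(u,v)$ identifies $G$
with the part of
$$A[u,v]/(cu^2-euv+av^2)$$
whose degree in $u,v$ is divisible by $d$. So $G$ is a domain of dimension $4$.

Filter the coordinate ring $\mathcal R$ of the total space by the degree in $b$. The shape of
the equations gives a surjection $G\otimes\C[B\times\C]\to\mathrm{gr}\,\mathcal R$. By
Lemma (2.1) and (\ref{secant}), over each $(q,f,\tau)$ with $\Delta\ne0$ the total space
consists of the curve $\alpha\beta=g-\tau\Delta$. Thus
$$\dim\mathrm{gr}\,\mathcal R=\dim\mathcal R\ge4+\dim(B\times\C).$$
The source of the surjection is a domain of this dimension, so the surjection is bijective.
Hence $\mathcal R$ is a domain, it is free over $\C[B\times\C]$, and the ring of each fibre has
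associated graded ring $G$. Finally, since $n+d\ge6$, the degrees in Lemma (2.1) show that no
equation has a constant or linear term in $(q,b)$. Q.E.D.
\gap
(2.3) We shall use three further descriptions of the family.

(i) Let $D\subset\C^3-\{\Delta=0\}$ be a small ball, and choose $\ell_1,\ell_2$
holomorphically on $D$. The part of $Y_{f,\tau}$ over $D$ is
$$\{(q,\alpha,\beta)\in D\times\C^2;\ \alpha\beta=g-\tau\Delta\},\qquad
E+\Delta b=\alpha\nu(\ell_1)+\beta\nu(\ell_2).$$

(ii) The expressions $x:=(2az_1-ez_0)/\Delta$ and $\eta:=(E_0^2-4a^dg)/\Delta$ are
polynomials, and $x-(2ab_1-eb_0)\in A$. By (\ref{square}), on $Y_{f,\tau}$ we have
\begin{equation}\label{conic}
x^2=\Delta b_0^2+2E_0b_0+\eta+4\tau a^d.
\end{equation}
As in Lemma (1.2), the open set $\{a\ne0\}$ of $Y_{f,\tau}$ is this irreducible hypersurface
in the coordinates $a^{\pm1},e,\Delta,b_0,x$.

(iii) For $t\ne0$ put $f(t):=\sum t^{n-1}f_n$. By the degrees in Lemma (2.1), there are
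isomorphisms
$$\sigma_t:Y_{f(t),\,t^2\tau}\to Y_{f,\tau},\qquad (q,b)\mapsto(t^2q,t^{d-3}b),$$
$$\rho_t:Y_{tf,\,t^2\tau}\to Y_{f,\tau},\qquad (q,b)\mapsto(q,b/t).$$

\vspace{0.3cm}
{\bf 3. The semiuniversal deformation}
\gap
{\bf Theorem (3.1)}. {\em The family $\{Y_f\}_{f\in B}$ is the semiuniversal deformation of
$(Y,0)$. We have $T^1_Y\cong\bigoplus S^n$, where $0\le n\le d-4$, $n\equiv d$ mod $2$, and
$S^n$ has weight $n-2$. Each $Y_f$ has embedding dimension $d+4$ at the origin, so $Y$ is not
smoothable.}
\gap
Since $Y$ has an isolated singularity of depth at least $3$, restriction to $U$ gives
$T^1_Y=H^1(U,\Theta_U)$ ([Sch]). Let $I\subset O_U$ be the image of
$\dd\Delta:\Theta_U\to O_U$. By Lemma (1.2), (i), the functions $e,\Delta,b_0,x$ are local
coordinates where $a\ne0$. The $SL_2$-translates of $\{a\ne0\}$ cover $U-F$, and $\Delta$ is
invariant. So $\dd\Delta$ has no zero outside $F$. By Lemma (1.2), (ii),
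\begin{equation}\label{critical}
I|_{U_0}=(x,a^{d-1}),\qquad \Gamma(U_0,O_U/I)=\C[b_0^{\pm1},s,a]/(a^{d-1}),
\end{equation}
and $q=(a,2as,as^2)$ in this ring. Put $\Gamma:=\Gamma(U,O_U/I)$, and let $\bar R$ be the
image of $R$ in $\Gamma$. As $H^1(U,O_U)=0$, we have $H^1(U,I)=\Gamma/\bar R$.
\gap
{\bf Lemma (3.2)}. {\em The map $T^1_Y\to\Gamma/\bar R$ induced by $\dd\Delta$ is injective.}
\gap
{\em Proof}. Since $H^1(U,O_U)=0$, it is enough to show that the action map
$sl_2\otimes O_U\to\mathrm{Ker}(\dd\Delta)$ is an isomorphism. Both sheaves are reflexive and
$F$ has codimension $2$, so we may work on $U-F$. Contract $\omega^2$ with the three vector
fields given by a basis of $sl_2$. A general orbit has dimension $3$, and $\Delta$ is
invariant. So the result is $h\,\dd\Delta$ with a nonzero regular function $h$ on $U-F$. By
normality $h\in R$. Both $\omega^2$ and $\dd\Delta$ have weight $4$, so $h$ is a constant.
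Hence the three fields form a basis of $\mathrm{Ker}(\dd\Delta)$ at each point of $U-F$. Q.E.D.
\gap
{\bf Lemma (3.3)}. {\em The $SL_2$-module $\Gamma/\bar R$ is isomorphic to a submodule of
$B=\bigoplus S^n$.}
\gap
{\em Proof}. The support $F-\{0\}$ of $O_U/I$ is irreducible and is covered by translates of
$U_0$. By (\ref{critical}) there are no embedded points. So $\Gamma$ embeds in the ring
(\ref{critical}). It is a rational $SL_2$-module, and we count its highest weight vectors.

The unipotent group $(u,v)\mapsto(u,v+ru)$ fixes $a$ and $b_0$, and translates $s$. The
$SL_2$-weights of $a$ and $b_0$ are $2$ and $d$. A highest weight vector of $\Gamma$ is
therefore a combination of monomials $a^ib_0^k$ with $0\le i\le d-2$ and $2i+kd\ge0$. These
inequalities force $k\ge-1$, and the monomials with $k\ge0$ lie in $\bar R$. There remain the
$a^i/b_0$ with $d\le2i\le2d-4$. Their $SL_2$-weights $2i-d$ are the integers $n$ which occur in
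$B$, each taken once. Q.E.D.
\gap
{\bf Proof of Theorem (3.1)}. Let $\kappa:B\to T^1_Y$ be the Kodaira--Spencer map. We compute
the image of $\kappa(f)$ in $\Gamma/\bar R$. Trivialise the first order deformation
$Y_{\epsilon f}$, $\epsilon^2=0$, over the members $U_\mu$ of an affine cover of $U$. Then the
function $\Delta$ on $Y_{\epsilon f}$ becomes $\Delta+\epsilon h_\mu$ on $U_\mu$. Up to sign,
the differences $h_\mu-h_{\mu'}$ are obtained by applying $\dd\Delta$ to the cocycle of
$\kappa(f)$. So the $h_\mu$ glue to an element $h\in\Gamma$ which represents the image of
$\pm\kappa(f)$.

On $U_0$ we take the trivialisation given by the functions $b_0$, $s$, $a$ and the function
$x$ of (2.3), (ii). Since $\eta$ is quadratic in $f$, equation (\ref{conic}) gives
$$h=-\frac{2E_0}{b_0}=-\frac{2}{b_0}\sum_n a^{(n+d)/2}f_n(1,s)$$
in the ring (\ref{critical}). The $n$-th term has $\C^*$-weight $n+2\le d-2$. It is nonzero if
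$f_n\ne0$, because $(n+d)/2\le d-2$.

Suppose that $h\in\bar R$. By the bound on the weights, $h$ is the image of
$p(q)+\sum\gamma_jb_j$ for some $p\in A$ and $\gamma_j\in\C$. Modulo $a$ we have $h=0$, $q=0$
and $b_j=b_0s^j$. So all $\gamma_j$ vanish. But $p(a,2as,as^2)$ does not involve $b_0$, so
$h=0$ and $f=0$.

Thus $\kappa$ is injective. By Lemmas (3.2) and (3.3), both maps
$B\to T^1_Y\to\Gamma/\bar R$ are bijective. The second one is $SL_2$-equivariant and raises
$\C^*$-weights by $4$, which gives the description of $T^1_Y$. A deformation over a smooth base
with bijective Kodaira--Spencer map is semiuniversal. The last assertion follows from
Proposition (2.2). Q.E.D.
\gap
We next check that these deformations are invisible to the Poisson theory. The tool is the
contraction with the Euler vector field, used as in [Na 6, Proposition (3.2)], where it is
attributed to Naruki.
\gap
{\bf Proposition (3.4)}. {\em Assume that $\omega$ extends to a relative 2-form on the first
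order deformation of $U$ given by $f\in B$. Then $f$ is a constant. In particular $f=0$ if $d$
is odd.}
\gap
{\em Proof}. Let $\gamma_n\in H^1(U,\Omega^1_U)$ be the contraction of $\kappa(f_n)$ with
$\omega$. It has weight $n$. The obstruction to extending $\omega$ is its Lie derivative along
a cocycle of $\kappa(f)$, which is $\sum\dd\gamma_n\in H^1(U,\Omega^2_U)$. So each
$\dd\gamma_n$ vanishes. Let $\zeta$ be the Euler vector field. The class $i_\zeta\gamma_n$ lies
in $H^1(U,O_U)=0$, so Cartan's formula gives $n\gamma_n=i_\zeta\dd\gamma_n=0$. Hence $f_n=0$
for $n>0$. Q.E.D.

\vspace{0.3cm}
{\bf 4. The nearby singularities}
\gap
In this section $d$ is odd and $f\in B$ has linear part $f_1\ne0$.
\gap
{\bf Theorem (4.1)}. {\em The germ $(Y_f,0)$ is not a symplectic singularity.}
\gap
Put $Y':=Y_{f_1,0}$. The maps $\sigma_t$ of (2.3) define a $\C^*$-action on $Y'$ for which $q$
has weight $2$ and $b$ has weight $d-3$. From now on weights refer to this action, and $E$, $g$,
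$\eta$ are those of $f_1$. Note that $g$ is a nonzero linear form in $q$.
\gap
{\bf Lemma (4.2)}. {\em $Y'-\{0\}$ is smooth.}
\gap
{\em Proof}. Where $\Delta\ne0$, this follows from the equation $\alpha\beta=g$.

Next let $\Delta=0$ and $q\ne0$. Then $a\ne0$ or $c\neq0$, and by the symmetry between $u$ and
$v$ we may assume $a\ne0$. At a singular point of (\ref{conic}) with $\Delta=\tau=0$ we have
$x=E_0=\eta=0$. Write $f_1=pu+p'v$. Then
$$4g=p^2a+pp'e+p'^2c,\qquad E_0=a^{(d-1)/2}(pa+p'e/2)+\Delta h$$
for some $h\in A$. Hence
$$\eta=p'^2a^{d-1}/4+2hE_0-\Delta h^2.$$
So $\eta=0$ gives $p'=0$, and then $E_0=0$ gives $p=0$. This contradicts $f_1\neq0$.

Finally let $q=0$ and $b\ne0$. Then $b\in\nu(\C^2)$, and by symmetry we may assume $b_0\ne0$.
At this point the Jacobian matrix of $\Lambda_1,\Phi_{11},\dots,\Phi_{1,d-1}$ with respect to
$c,b_2,\dots,b_d$ is triangular, with diagonal entries $\pm b_0$. Its rank is $d$, which is the
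codimension of $Y'$. Q.E.D.
\gap
We need a remark on degenerations. Consider a flat family of 4-dimensional varieties over the
$t$-line, with integral central fibre. On the smooth locus of the morphism, let $\varphi\ne0$
be a relative differential form which is holomorphic for $t\ne0$ and meromorphic along $t=0$.
Write $\varphi=t^k\varphi'$, where $\varphi'$ is holomorphic and $\varphi'|_{t=0}\ne0$. We call
$k$ the {\em order} and $\varphi'|_{t=0}$ the {\em leading term} of $\varphi$. If $\varphi$ is a
4-form without zeros for $t\ne0$, then its leading term has no zeros. Indeed the zero divisor of
$\varphi'$ is properly contained in the irreducible divisor $t=0$, so it is empty.
\gap
{\bf Lemma (4.3)}. {\em (i) A homogeneous 4-form on $Y'-\{0\}$ without zeros has weight $4$.

(ii) If $d\ge7$, a nonzero homogeneous 2-form on $Y'-\{0\}$ has weight at least $3$.}
\gap
{\em Proof}. Let $\varphi\neq0$ be a homogeneous holomorphic form of weight $w$. It is
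algebraic, because the $\C^*$-action has positive weights. Pull it back by the maps $\rho_t$ to
the family $\{Y_{tf_1,0}\}$, whose central fibre is $\mathrm{Spec}\,G$. Let $-j$ be the order
and $\varphi_1$ the leading term of the pull-back. Then $\varphi_1$ has weight $w$, and it has
degree $j$ with respect to the scaling of $b$.

By the description of $G$ in (2.2), the open set $\{b\ne0\}$ of $\mathrm{Spec}\,G$ is the
quotient of
$$\{(\ell,\ell')\in\C^2\times\C^2;\ \ell\ne0\}$$
by a free action of the $d$-th roots of unity. Here $b=\nu(\ell)$, and $q$ is the product of
$\ell$ and $\ell'$. So $\varphi_1$ gives a polynomial form on $\C^4$. It is bihomogeneous in
$(\ell,\ell')$. If its bidegree is $(m,m')$, differentials included, then
$$m-m'=jd,\qquad w=j(d-3)+2m'.$$
In case (i), $\varphi_1$ has no zeros for $\ell\ne0$, so it has constant coefficient. Then
$m=m'=2$ and $w=4$.

In case (ii), suppose that $w\le2$. If $j>0$ then $w\ge d-3\geq4$. If $j<0$ then $m'\ge|j|d$ and
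$w\ge d+3$. So $j=0$ and $m=m'=1$. In the components of $\ell$ and $\ell'$ we can write
$$\varphi_1=\sum\gamma_{ik}\,\dd\ell^{(i)}\wedge\dd\ell'^{(k)},\qquad
\gamma(\ell,\ell'):=\sum\gamma_{ik}\,\ell^{(i)}\ell'^{(k)}\ne0.$$

Choose a ball $D$ as in (2.3), (i) which meets the plane $g=0$. Over $D$ the variety $Y'$ is
$\alpha\beta=g$. Let $\xi:=\alpha\partial_\alpha-\beta\partial_\beta$, and decompose
$\varphi=\sum\varphi^{(k)}$ into eigenforms for the $\C^*$-action generated by $\xi$. The map
$\rho_t$ divides $\alpha$ and $\beta$ by $t$. So it multiplies $\varphi^{(k)}$ by $t^{-k}$ in
the chart $(q,\alpha)\in D\times\C^*$, and by $t^k$ in the chart $(q,\beta)\in D\times\C^*$.
Since the order is $0$, we get $\varphi=\varphi^{(0)}$, and in both charts $\varphi$ has the
same expression as $\varphi_1$. In particular $i_\xi\varphi$ is the pull-back of a holomorphic
1-form $\theta$ on $D$.

On the central fibre, the first chart is given by $(\ell,\ell')=(y\ell_1,y^{-1}\ell_2)$ with
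$y^d=\alpha/\Delta$. The second is given by $(\ell,\ell')=(y\ell_2,y^{-1}\ell_1)$ with
$y^d=\beta/\Delta$. Computing $i_\xi\varphi_1$ in the two charts, we find
$$\theta=\frac1d\,\dd\bigl(\gamma(\ell_1,\ell_2)\bigr)
=-\frac1d\,\dd\bigl(\gamma(\ell_2,\ell_1)\bigr).$$
Thus $\gamma$ is skew-symmetric, and $\theta$ is a nonzero multiple of $\dd\delta$. But $\xi$
vanishes along $\alpha=\beta=0$, and this surface maps isomorphically onto $D\cap\{g=0\}$. So
$\dd\delta$ restricts to zero on $D\cap\{g=0\}$. Then the quadratic form $\Delta$ is a nonzero
constant on the plane $g=0$, which is absurd. Q.E.D.
\gap
{\bf Proof of Theorem (4.1)}. Suppose that $(Y_f,0)$ is symplectic, with symplectic form
$\varphi$. The germ is then normal and $\varphi$ is a section of the double dual of
$\Omega^2_{Y_f}$. In particular $\varphi$ is meromorphic at $0$.

Let $d\ge7$. The $Y_{f(t),t^2}$ form a flat family with central fibre $Y'$. The maps $\sigma_t$
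define a morphism $\sigma$ from its total space to $Y_f$, which contracts $Y'$ to the origin.
This morphism is invariant under $(y,t)\mapsto(\lambda\cdot y,t/\lambda)$, $\lambda\in\C^*$.
Hence, if the pull-back of a form by $\sigma$ has order $k$, its leading term is a homogeneous
form of weight $k$ on $Y'-\{0\}$. By Lemma (4.3), (ii), the order of $\sigma^*\varphi$ is at
least $3$. So the order of $\sigma^*(\varphi\wedge\varphi)$ is at least $6$. But
$\varphi\wedge\varphi$ has no zeros, so this order is $4$ by Lemma (4.3), (i). This is a
contradiction.

Let $d=5$. Now $q$ and $b$ have the same weight, and the equations of $Y'$ are the quadratic
parts of those of $Y_f$. So $Y'$ contains the tangent cone of $Y_f$ at $0$. The two coincide,
since $Y'$ is integral of dimension $4$. By Lemma (4.2) the projective tangent cone is smooth,
and in particular the singularity is isolated. By the main theorem of [Be], an isolated
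symplectic singularity with smooth projective tangent cone is analytically isomorphic to the
closure of the minimal nilpotent orbit of a simple Lie algebra. In dimension $4$ the Lie algebra
is $sl_3$ or $sp_4$, and the embedding dimension is $8$ or $10$. But $(Y_f,0)$ has embedding
dimension $9$. Q.E.D.

\vspace{0.3cm}
{\bf 5. A smoothing without a crepant resolution}
\gap
{\bf Proposition (5.1)}. {\em There is a singular, locally factorial, terminal affine
symplectic variety $X$ of dimension $6$ which has a flat smoothing. It has no crepant
resolution.}
\gap
{\em Proof}. Let $W$ be the variety of $3\times3$ matrices of rank at most $1$. Its hyperplane
section $\mathrm{tr}=0$ is the closure $\bar O$ of the minimal nilpotent orbit of $sl_3$. Let
$T:=(\C^*)^2$, with the form $\dd s_1\wedge\dd s_2/s_1s_2$. The involution
$$\iota(M,s_1,s_2):=(-{}^tM,-s_1,s_2)$$
acts freely on $W\times T$. It preserves the symplectic form of $\bar O\times T$, because
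$M\mapsto-{}^tM$ is an automorphism of the Lie algebra $sl_3$. So $X:=(\bar O\times T)/\iota$
is an affine symplectic variety. Its singular locus has codimension $4$, so it is terminal.

The variety $\bar O$ is the cone over the flag variety in $\mathbf P^2\times\mathbf P^2$. Hence
$$\mathrm{Cl}(\bar O\times T)=\mathbf Z^2/\mathbf Z(1,1)\cong\mathbf Z.$$
Transposition exchanges the two planes, so $\iota$ acts on this group by $-1$. The pull-back of
a Weil divisor of $X$ has an invariant class, and is therefore principal. By \'etale descent
the divisor is Cartier. Thus $X$ is locally factorial. Any resolution of $X$ then has an
exceptional divisor, and its discrepancy is positive. So no resolution is crepant.

The invariant function $\mathrm{tr}(M)/s_1$ defines a flat morphism $(W\times T)/\iota\to\C$
whose fibre over $0$ is $X$. Where $\mathrm{tr}(M)\ne0$, the variety $W$ is smooth, and the
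function has a nonzero derivative along the scaling of $M$. So all other fibres are smooth.
Q.E.D.

\vspace{0.3cm}
{\bf 6. Problems}
\gap
The analytic germs of the variety in (5.1) do have crepant resolutions, and the singularities
$Y(d)$, $d\geq5$, are not smoothable. So our results do not decide the following local form of
the smoothing question. Its restriction to cones is natural, since every symplectic singularity
is formally isomorphic to a conical one [XZG].
\gap
{\bf Problem (6.1)}: {\em If a conical symplectic variety has a flat smoothing at its vertex,
does it have a crepant resolution?}
\gap
Our isolated examples all have dimension $4$.
\gap
{\bf Problem (6.2)}: {\em Which isolated $\Q$-factorial symplectic singularities of dimension
at least $6$ are rigid?}
\gap

\begin{center}
{\bf References}
\end{center}

[Be] Beauville, A.: Symplectic singularities, Invent. Math. {\bf 139} (2000), 541-549

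[BBFJLS] Bellamy, G., Bonnaf\'e, C., Fu, B., Juteau, D., Levy, P., Sommers, E.: A new family of
isolated symplectic singularities with trivial local fundamental group, arXiv:2112.15494

[B-R] Brown, G., Reid, M.: Diptych varieties. II: Apolar varieties, arXiv:1208.5858

[Da] Dancer, A.: Nahm's equations and hyperk\"ahler geometry, Comm. Math. Phys. {\bf 158}
(1993), 545-568

[Na 1] Namikawa, Y.: Extension of 2-forms and symplectic varieties, J. Reine Angew. Math.
{\bf 539} (2001), 123-147

[Na 2] Namikawa, Y.: A note on symplectic singularities, arXiv:math/0101028

[Na 3] Namikawa, Y.: On deformations of $\Q$-factorial symplectic varieties, J. Reine Angew.
Math. {\bf 599} (2006), 97-110, arXiv:math/0506534

[Na 4] Namikawa, Y.: Flops and Poisson deformations of symplectic varieties, Publ. Res. Inst.
Math. Sci. {\bf 44} (2008), 259-314

[Na 5] Namikawa, Y.: Poisson deformations of affine symplectic varieties, Duke Math. J.
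{\bf 156} (2011), 51-85

[Na 6] Namikawa, Y.: Equivalence of symplectic singularities, Kyoto J. Math. {\bf 53} (2013),
483-514

[Sch] Schlessinger, M.: Rigidity of quotient singularities, Invent. Math. {\bf 14} (1971), 17-26

[XZG] Xu, C., Zhuang, Z., Guenancia, H.: Stable degeneration, non-degenerate forms, and
Kaledin's conjecture, arXiv:2606.02401

\end{document}
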